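\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cO{\mathcal O}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\fB{\mathfrak B}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\val{\operatorname{val}}

\title[Lifting divisors over discrete valuation rings]
{Lifting divisors on graphs over arbitrary discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartwright showed that lifting a rank~$2$ divisor from a graph to a curve over
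$k[[t]]$, with $k$ infinite, can encode any system of polynomial equations
over~$k$. We prove the same for all discrete valuation rings at once and in
every rank $r\geq 2$, and we show that it fails in rank~$1$. In every rank
$r\geq 3$, lifting can encode any system of equations over the valuation ring
itself, with a uniformizer as a parameter. For totally degenerate curves, no
other conditions occur.
\end{abstract}

\maketitle

\section{Introduction}

When a curve degenerates over a discrete valuation ring (DVR), the rank of a
divisor is at most the Baker--Norine rank of its specialization to the dual
graph~\cite{baker,bn}. The lifting problem asks when equality can be attained.
A \emph{lifting} of an effective divisor~$D$ on a graph~$\Gamma$ over a DVR~$R$
is a regular, proper, flat family of curves over~$R$, whose geometric special
fiber is reduced and nodal with dual graph~$\Gamma$, together with an effective
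divisor on the generic fiber which specializes to~$D$ and has the same rank.

Cartwright proved that, for each scheme~$X$ of finite type over~$\ZZ$, there is
a rank~$2$ divisor which lifts over $k[[t]]$, for $k$ infinite, exactly when
$X$ has a $k$-point~\cite[Thm.~1.3]{cartwright}. For finite residue fields and
in mixed characteristic, his necessary and sufficient conditions do not
match~\cite[Thms.~3.4 and~3.5]{cartwright}, and he left higher ranks open. Our
first theorem removes all of these restrictions.

\begin{thm}\label{thm:residue}
Let $X$ be a scheme of finite type over~$\ZZ$, and let $r\geq 2$ and
$\ell\geq 1$. There is a graph with a divisor of rank~$r$ which lifts over an
arbitrary DVR $(R,\fm)$ if and only if $X(R/\fm^\ell)\neq\emptyset$.
\end{thm}

Beginning in rank~$3$, lifting also detects properties of~$R$ which are not
visible in its finite length quotients.

\begin{thm}\label{thm:integral}
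Let $X$ be a scheme of finite type over~$\ZZ$, and let $r\geq 3$. There is a
graph with a divisor of rank~$r$ which lifts over an arbitrary DVR~$R$ if and
only if $X(R)\neq\emptyset$.
\end{thm}

For example, $X=\Spec\FF_p$ gives a divisor which lifts over every DVR of
characteristic~$p$, but over no DVR of mixed characteristic, however ramified.
The scheme $\Spec\ZZ[i]$ gives one which lifts over~$\ZZ_5$ but not
over~$\ZZ_{(5)}$.

Theorem~\ref{thm:integral} is a special case of our main result. If $Y$ is a
scheme over~$\ZZ[t]$, we call an $R$-point of~$Y$ \emph{normalized} if it sends
$t$ to a uniformizer.

\begin{thm}\label{thm:universality}
Let $Y$ be a scheme of finite type over~$\ZZ[t]$, and let $r\geq 3$. There is a
graph with a divisor of rank~$r$ which lifts over an arbitrary DVR~$R$ if and
only if $Y$ has a normalized $R$-point.
\end{thm}

Our definition of a lifting, like the one in~\cite[Sec.~3]{cartwright}, allows
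components of any genus and any Galois action on the graph. The liftings that
we construct for these theorems are \emph{totally degenerate}, meaning that all
components are rational, so the theorems remain true if this is added to the
definition. With that convention, Theorem~\ref{thm:universality} is a complete
classification:

\begin{prop}\label{prop:converse}
Let $D$ be an effective divisor of positive rank on a graph. There is a
scheme~$Y$ of finite type over~$\ZZ[t]$ such that $D$ has a totally degenerate
lifting over a DVR~$R$ if and only if $Y$ has a normalized $R$-point.
\end{prop}

The range $r\geq 2$ in Theorem~\ref{thm:residue} is the best possible, because
the next result rules out $X=\Spec\FF_p$ in rank~$1$.

\begin{prop}\label{prop:rank-one}
A divisor of rank~$1$ which lifts over some DVR also lifts over~$\CC[[t]]$.
\end{prop}

We do not know whether Theorem~\ref{thm:universality} holds for $r=2$. Also,
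Proposition~\ref{prop:rank-one} uses components of high genus, so it does not
settle the totally degenerate case in rank~$1$.

Cartwright's divisors lie on the incidence graphs of rank~$3$ matroids. Len
computed their algebraic rank~\cite{len}, and Chang et al.\ related their
tropical linear series to adjoints of matroids~\cite{tls}. In both papers, the
obstruction to lifting is the realizability of a matroid over the residue
field. Mn\"ev's theorem~\cite{mnev,lafforgue} also underlies universality for
realizations of embedded tropical fans~\cite{katz-payne} and for the
singularities of spaces of linear series of unbounded rank~\cite{vakil}.

Our graphs come from degenerations of unions of lines in~$\PP^r$. They record a
valuated matroid~\cite{dress-wenzel} by means of a tree on each line, as
in~\cite{hjjs}. To make this valuated matroid independent of~$R$, we use the
monic polynomials of Lafforgue and Cartwright~\cite[Sec.~5]{cartwright},
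evaluated at the inverse of a uniformizer. Valuations only impose equations
approximately. To impose them exactly, we link our curve, in the sense
of~\cite{peskine-szpiro}, to a union of lines whose essential nodes cannot be
smoothed. The use of plane curves to obstruct smoothings goes back at least to
Hartshorne and Hirschowitz~\cite{hh}. Our proof uses compactness, and we give
no bounds on the size of the graph.

Section~\ref{sec:mnev} proves a form of Mn\"ev universality with prescribed
valuations, and Section~\ref{sec:rigid} constructs the rigid union of lines.
The graphs and their liftings are built in Section~\ref{sec:grid}. In
Section~\ref{sec:lifting}, we analyze an arbitrary lifting and prove the three
theorems. Section~\ref{sec:limits} contains the proofs of the two propositions.

\section{Mn\"ev universality with valuations}\label{sec:mnev}

We call a valued field~$K$ \emph{discrete} if its value group has a least
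positive element, denoted~$1$. This includes ultraproducts of fraction fields
of DVRs, and normalized points make sense over the valuation ring of such a
field. An element is \emph{finite} if its valuation is at least some integer,
and \emph{infinitesimal} if its valuation exceeds every integer. The finite
elements modulo the infinitesimal ones form a field~$K^\circ$ with value
group~$\ZZ$.

Fix $Y$ of finite type over~$\ZZ[t]$. Replacing $Y$ by the disjoint union of an
affine cover, we assume that $Y=\Spec\ZZ[t,y_1,\dots,y_a]/I$ with $a\geq 1$.
Until Lemma~\ref{lem:empty}, we also assume that $Y$ has a normalized point
over some DVR. Let $\Lambda$ be the coordinate ring of~$Y$, modulo $t$-torsion
and localized at $1+(t)$. Every normalized point factors through~$\Lambda$.

\begin{defn}
An element of $\Lambda[1/t]$ is \emph{controlled} if it is zero or is $t^c$
times a unit of~$\Lambda$, and then its valuation is $\infty$ or~$c$
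respectively. A \emph{configuration} of rank~$m$ is a finite family of vectors
in $\Lambda[1/t]^m$ whose maximal minors are controlled and not all zero. A
\emph{realization} of it over a $\ZZ$-valued field is a family of vectors whose
maximal minors have the same valuations, up to a common additive constant.
\end{defn}

A configuration has the same matroid at all points of $\Spec\Lambda[1/t]$, and
each normalized point over a DVR gives a realization. If the lowest non-zero
coefficient of a polynomial in~$s$ is controlled, then its value at $s=t^N$ is
non-zero and controlled for all large~$N$. We say that $s$ is \emph{small} to
mean that $s=t^N$, with $N$ large enough for the finitely many polynomials at
hand.

In particular, given vectors $x_1,\dots,x_k$ of a configuration, we can adjoin
$x_1+sx_2+\dots+s^{k-1}x_k$ with $s$ small. This vector lies in an old flat
only if all the~$x_i$ do, and we call it \emph{general} in their span. It can
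be taken arbitrarily close to~$x_1$. Suppose that general vectors are
successively adjoined in flats~$A_i$ of a fixed configuration. By Rado's
theorem~\cite{rado}, a set of them is independent if and only if
\begin{equation}\label{eq:rado}
\dim\sum_{i\in J}A_i\geq\lvert J\rvert
\quad\text{for every subset $J$ of that set.}
\end{equation}
This condition does not depend on the order in which they were adjoined.

\begin{lem}\label{lem:cross-ratio}
There is a finite set of \emph{carriers}, each a tuple $(\infty,0,1,z)$ or
$(\infty,0,1,z,z')$ over $\Lambda[1/t]$ with non-zero controlled differences,
and a finite set of \emph{ties}, each an equality between cross-ratios on two
different carriers, with the following properties. Every point of a carrier
occurs in a tie. If tuples of distinct points over a discrete valued field
satisfy the ties, and their cross-ratios have the same valuations as those of
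the carriers, then $Y$ has a normalized point over the valuation ring.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the set of polynomials in $\ZZ[y_1,\dots,y_a][u]$ which are
monic of positive degree in~$u$. Under $u\mapsto 1/t$, they become non-zero
controlled elements. Any $z\in\mathcal M$ is a signed sum of monomials in $u$
and the $u+y_i$. Start from a high power of~$u$, add these terms one at a time,
and then subtract that power. In this way, $z$ is computed from $u$ and the
$u+y_i$ by relations $zz'=z''$, $z+z'=z''$, and $z+1=z''$ among elements
of~$\mathcal M$.

We compute each $u+y_i^2$. For each generator~$f$ of~$I$, we also compute
$u^{c'}$ and $u^{c'}+u^cf(1/u,y)$, where $c'\gg c\gg 0$. Take a carrier
$(\infty,0,1,z)$ for each polynomial~$z$ that occurs, and tie together the two
carriers coming from each~$f$. For each relation, take carriers
$(\infty,0,1,z,z'')$ and $(\infty,0,1,z',z'')$, the latter having only four
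points if $z'=1$. Tie their entries to the four-point carriers of the same
polynomials, and add the tie $z''/z=z'$ for a product or
$(z''-z)/z''=z'/z''$ for a sum.

Tuples satisfying the ties give values of $u$ and the~$y_i$ such that $(1/u,y)$
is a zero of~$I$. If the valuations are as required, then $u$ and $u+y_i^2$
have valuation~$-1$. Thus, $1/u$ is a uniformizer and each~$y_i$ is integral.
\end{proof}

\begin{prop}\label{prop:mnev}
\begin{enumerate}
\item There is a configuration of rank~$3$ such that any realization yields a
normalized point of~$Y$ over the valuation ring of its field.
\item There is a configuration of rank~$4$ with a set~$\cA$ of rank~$2$ flats,
no three of them in a rank~$3$ flat, with the following property. Let $K$ be a
discrete valued field. Suppose that $2$-dimensional subspaces of~$K^4$, indexed
by~$\cA$, meet non-trivially whenever the corresponding spans in the
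configuration do, and that they reduce to the spans in a realization
over~$K^\circ$. Then $Y$ has a normalized point over the valuation ring of~$K$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with a basis in rank $m=3$ or~$4$. Given points $(\alpha_i:\beta_i)$ with
controlled coordinates and non-zero controlled determinants, we can adjoin a
\emph{general copy} of them, namely the vectors $\alpha_ie+s\beta_if$, where
$e$ and~$f$ are general in the whole space and $s$ is small. A minor with one
new vector is linear in~$s$ with controlled coefficients, and a minor with two
is a controlled multiple of a minor containing $e$ and~$f$. So, we again have a
configuration. We begin by adjoining a general copy of each carrier.

Now consider a tie, between quadruples $q_i$ and~$q_i'$ on carrier lines $L$
and~$L'$. After rescaling by controlled factors, we have
$q_i=\alpha_iq_1+\beta_iq_2$ and $q_i'=\alpha_iq_1'+\beta_iq_2'$. Adjoin a
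general copy $p_i=\alpha_ip_1+\beta_ip_2$ of this quadruple, on a line~$M$. We
\emph{join} $M$ to~$L$ by adjoining
\[
o_1=p_1-sq_1,\qquad o_2=p_2-sq_2,
\]
with $s$ small, and, if $m=3$, also $a_i=\alpha_ip_1+s\beta_iq_2$ for $i=3,4$.
We first join $M$ to~$L'$ in this way, using primes for the new vectors, and
then join it to~$L$.

We check that the minors stay controlled at the second step, the first being
the same with fewer cases. Minors with one new vector are linear in~$s$ with
controlled coefficients. We have $a_i\equiv sq_i$ modulo~$o_1$ and
$a_i\equiv p_i$ modulo~$o_2$, and $a_3\wedge a_4$ is a controlled multiple of
$p_1\wedge q_2$. This leaves the minors $o_1\wedge o_2\wedge\xi$, where $\xi$
is a product of $m-2$ old vectors. Since $M$ is general and no two vectors are
proportional, the constant term $p_1\wedge p_2\wedge\xi$ is non-zero unless
$\xi$ has a factor~$p_j$ or $\pm\xi=o_j'\wedge q_j'=p_j\wedge q_j'$. In these
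cases, replace each~$p_j$ in~$\xi$ by~$sq_j$, which is congruent to it modulo
$o_1$ and~$o_2$. The result is zero, or is a power of~$s$ times a minor with
non-zero constant term.

We do this for each tie. If $m=3$, then in any realization, projection
from~$o_1$ takes $(q_1,q_2,q_3,q_4)$ to $(p_1,q_2,a_3,a_4)$, and projection
from~$o_2$ takes these to $(p_1,p_2,p_3,p_4)$. Thus, the ties hold, and
Lemma~\ref{lem:cross-ratio} gives~(1).

If $m=4$, let $\cA$ consist of the carrier lines, the lines~$M$, the
\emph{transversals} $\langle p_i,q_i\rangle$, and the \emph{directrices}
$\langle o_1,o_2\rangle$, including the primed ones. Each directrix meets its
four transversals, which are pairwise skew. By generality and the computation
above, the only other intersections are at the points $p_i$, $q_i$,
and~$q_i'$. Since $L\neq L'$, three lines which meet pairwise all pass through
one such point, and by generality they are not coplanar.

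Given subspaces as in~(2), skewness and non-coplanarity are inherited from the
reduction. Three pairwise incident lines which are not coplanar are concurrent,
so the transversals cut out well-defined marked points on each $L$ and~$M$.
The lines $L$, $M$, and their directrix are pairwise skew and have four common
transversals, so the cross-ratios on $L$ and~$M$ agree. Hence, the ties hold.
The cross-ratios have the valuations of their reductions, and
Lemma~\ref{lem:cross-ratio} applies again.
\end{proof}

\section{Rigid unions of lines}\label{sec:rigid}

From now on, we regard the vectors of a rank~$4$ configuration as linear forms
on~$\PP^3$. A rank~$2$ flat then defines a line, and $\cA$ becomes a set of
lines with no three concurrent, so that their union is a nodal curve. In this
section, we add further lines in order to prevent its nodes from being
smoothed.

\begin{prop}\label{prop:rigid}
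The configuration of Proposition~\ref{prop:mnev}(2) can be enlarged, and $\cA$
can be enlarged to a set~$\cB$ of lines with no three concurrent, so that the
following holds. Let $O$ be a valuation ring whose residue field~$K'$ is a
discrete valued field. Let $\fB\subset\PP^3_O$ be a flat closed subscheme whose
special fiber is a reduced union of lines indexed by~$\cB$. Suppose that these
lines meet whenever those of~$\cB$ do, and that they reduce to the lines of a
realization over~$K'^\circ$. Then the lines indexed by~$\cA$ lift to lines over
the fraction field of~$O$ with the same incidences.
\end{prop}

The obstruction to smoothing appears at second order, in the form of the
following system of equations.

\begin{lem}\label{lem:poles}
Let $F$ be a valued field and let $S_0,\dots,S_4$ be disjoint finite subsets of
its valuation ring. Suppose that $S_1\cup\dots\cup S_4$ is divided into pairs,
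with $m\geq 2\lvert S_0\rvert+5$ pairs joining $S_i$ to~$S_j$ for each
$1\leq i<j\leq 4$. Assume that two of the points have the same residue exactly
when they form a pair, and that the distances $\lvert q-q'\rvert$ of the pairs
are distinct. Let $h_1,\dots,h_4$ be linear forms on~$F^2$ whose determinants
$\omega_{ij}=\det(h_i,h_j)$ are units for $i\neq j$.

Let $\psi\in F(x)^2$ have at most simple poles, all in
$\bigcup S_i\cup\{\infty\}$. Suppose that there are polynomials $c_i$
and~$Q_i$, of degrees at most $1$ and~$2$, such that the functions
$u_i=h_i(\psi)-c_i$ satisfy
\begin{equation}\label{eq:second-order}
u_i=0\quad\text{and}\quad u_iu_j=\omega_{ij}Q_i\quad\text{on $S_i$}
\qquad(1\leq i,j\leq 4,\ i\neq j).
\end{equation}
Then $\psi$ has no poles in $\bigcup S_i$.
\end{lem}

\begin{proof}
We write the valuation multiplicatively, extend it to $F(x)$ by the Gauss norm,
and denote reduction by a bar. Each~$u_k$ is a linear polynomial plus a
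combination, with unit coefficients, of any two of the others. So, at
$q\in S_i$ with $i\geq 1$, the residues of the three~$u_k$ with $k\neq i$ have
a common absolute value~$\rho(q)$.

Let $q\in S_i$ and $q'\in S_j$ form a pair. Neither $u_j\cdot(x-q)/(x-q')$ nor
$u_iu_j$ has a pole in the residue disc of this pair. Evaluating both functions
at~$q$, and interpolating $Q_i$ from three such points, we get
\begin{equation}\label{eq:estimates}
\rho(q)\leq\lvert q-q'\rvert\,\lvert u_j\rvert
\qquad\text{and}\qquad
\lvert Q_i\rvert\leq\lvert u_i\rvert\,\lvert u_j\rvert.
\end{equation}
The first is an equality if $\lvert u_j\rvert=1$ and $\bar u_j(\bar q)\neq 0$.

Suppose that $\psi$ has a pole in $\bigcup S_i$, and scale so that
$\max\lvert u_i\rvert=1$. By~\eqref{eq:estimates}, the~$\bar u_i$ have poles
only at $\bar S_0$ and~$\infty$, and these are simple. Thus,
$\bar u_i\bar u_j-\bar\omega_{ij}\bar Q_i$ has at most $2\lvert S_0\rvert+2$
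poles. It has $m$~zeros, so it vanishes. It follows that $\bar Q_j=-\bar Q_i$
for $i\neq j$. Computing $\bar u_1\bar u_2\bar u_3\bar u_4$ in two ways gives
\[
0=(\bar\omega_{13}\bar\omega_{24}-\bar\omega_{12}\bar\omega_{34})\bar Q_1^2
=\bar\omega_{14}\bar\omega_{23}\bar Q_1^2.
\]
Therefore, $\bar u_i\bar u_j=0$ for all $i\neq j$, and we may assume that only
$\bar u_4$ is non-zero. Then $\bar u_4$ is a polynomial of degree at most~$1$,
and $\mu=\max_{i\leq 3}\lvert u_i\rvert$ satisfies $0<\mu<1$.

By~\eqref{eq:estimates}, we have $\rho(q)<\mu$ unless the partner~$q'$ of~$q$
is in~$S_4$. In that case, take $k\leq 3$ with $q\notin S_k$. Subtracting
from~$u_k$ its polar part at~$q'$ shows that $\rho(q)\leq\mu$. Moreover,
$\rho(q)=\lvert q-q'\rvert$ except at a zero of~$\bar u_4$. Since the distances
are distinct, $\rho(q)=\mu$ for at most two points~$q$.

Choose $i\leq 3$ and $\lambda\in F$ with
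$\lvert u_i\rvert=\lvert\lambda\rvert=\mu$. By the previous paragraph, the
reduction of $u_iu_4/\lambda$ is a non-zero function with at most
$\lvert S_0\rvert+4$ poles. However, $\lvert Q_i\rvert\leq\mu^2$
by~\eqref{eq:estimates}, so \eqref{eq:second-order} shows that it vanishes at
each of the $m$~pairs joining $S_i$ to~$S_4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
For every $L\in\cA$, adjoin four general forms $h_1,\dots,h_4$ vanishing
on~$L$. Choose integers $m_L\geq 2\lvert\cA\rvert+5$ which are distinct
multiples of~$\lvert\cA\rvert$ and are within a factor of~$2$ of each other.
Then, for each~$L$ and each $i<j$, adjoin $m_L$ general forms~$g$. Finally, for
each~$g$, adjoin a general form~$g'$ close to it. Let $\cB$ consist of~$\cA$
and the lines $h_i=g=0$ and $h_j=g'=0$. By generality, no three of these lines
are concurrent. The new lines in the plane $h_i=0$ form a curve~$P_i$ of
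degree~$3m_L$, which meets the rest of the union only in $S_i=P_i\cap L$. Let
$S_0$ be the set of the other nodes on~$L$.

The system in Lemma~\ref{lem:poles} does not depend on coordinates if we view
$\psi$ as a rational section of $\cO_L(1)^2$. We claim that the~$g'$ can be
chosen so that the conclusion of that lemma holds, over any discrete valued
field, whenever the cross-ratios of the points and of the~$h_i$ have the same
valuations as in our configuration. If not, take a sequence of choices for
which the valuations of the distances within pairs, and the differences between
these valuations, tend to infinity. Take a counterexample for each choice, form
the ultraproduct, and coarsen the valuation by dividing the value group
by~$\ZZ$. The residue field is infinite, and in suitable coordinates we obtain
a counterexample to Lemma~\ref{lem:poles}. This proves the claim, and we fix
such a choice.

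Now let $\fB$ be as in the statement, and pass to the henselization of~$O$.
The special fiber is nodal with the same incidences as~$\cB$. Each $P_i\cup L$
is planar, since its lines meet pairwise in distinct points, and we continue to
write $h_i$ for the equation of the plane. Each node~$q$ on~$L$ has an \'etale
local equation $xy=\theta_q$. We will show that all the~$\theta_q$ are zero.

Suppose instead that they generate an ideal $(\theta)\neq 0$. Modulo~$\theta$,
we can normalize along these nodes, which gives flat deformations $\mathcal L$
and~$\mathcal P_i$ of $L$ and~$P_i$ over $O/\theta$. Near~$P_i$, their union is
all of $\fB\otimes O/\theta$. Choose linear forms $w_1,w_2$ over~$O$ which cut
out the line~$\mathcal L$ modulo~$\theta$, and let $\psi$ be the restriction of
$(w_1/\theta,w_2/\theta)$ to~$L$. At a node where $L$ is given by $y=0$, the
$w_k$ generate the ideal $(y)$ modulo~$\theta$, and $y=\theta_q/x$. So, $\psi$
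has at most simple poles at the nodes, and it has a pole where
$\theta_q/\theta$ is a unit.

Since $P_i$ is a plane curve, cohomology and base change shows that all
sections of $\cO_{\mathcal P_i}(1)$ come from linear forms, and that $h_i$
lifts to a linear form~$H_i$ over~$O$ vanishing on~$\mathcal P_i$. This form
also vanishes on~$\mathcal L$, which meets~$\mathcal P_i$ in at least two
disjoint sections. Thus, $\eta=H_i/\theta$ is regular on~$\fB$ near~$P_i$.
After changing $H_i$ by $\theta$ times a linear form, $\eta$ vanishes
on~$\mathcal P_i$. Its restriction to~$L$ has the form $u_i=h_i(\psi)-c_i$ and
vanishes on~$S_i$.

Let $w$ be a combination of $w_1$ and~$w_2$ whose reduction satisfies
$\det(h_i,w)=1$. Then $\eta w$ vanishes on both $\mathcal L$
and~$\mathcal P_i$, so $\eta w/\theta$ is regular near~$P_i$. Its restriction
to~$P_i$ is given by a quadratic form~$Q_i$, and hence $u_i\,w(\psi)=Q_i$
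on~$S_i$. As $u_j-\omega_{ij}w(\psi)$ is regular on~$S_i$, we
get~\eqref{eq:second-order}. This contradicts our choice of the~$g'$.

Therefore, over the henselization, each $L\in\cA$ lifts to a line in~$\fB$ and
all of its nodes persist. It remains to descend these lines. The lift of~$L$
contains $12m_L+\lvert S_0\rvert$ singular points of the geometric generic
fiber, and these numbers are distinct for different~$L$. Any other line in that
fiber specializes to a line of $\cB\setminus\cA$, and so contains at most
$3\max m_L$ singular points, which is fewer. Thus, the lift of~$L$ is Galois
invariant. It is defined over a separable extension of the fraction field
of~$O$, and therefore over that field.
\end{proof}

\section{Grid divisors}\label{sec:grid}

Fix $r\geq 2$. In this section, we construct a graph~$\Gamma_\nu$ with a
divisor~$D_\nu$ for each integer $\nu\geq 2$.

If $r=2$, start with the configuration of Proposition~\ref{prop:mnev}(1) and
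set $\cB=\emptyset$. If $r\geq 3$, start with the configuration of
Proposition~\ref{prop:rigid} and add $r-3$ new coordinates $x_3,\dots,x_{r-1}$.
We regard the vectors as linear forms on~$\PP^r$, and the lines of~$\cB$ as
lying in the~$\PP^3$ where the~$x_i$ vanish. We adjoin the following forms,
and give some of them \emph{colors} from $1$ to~$r-1$.
\begin{enumerate}
\item For each $\beta\in\cB$, take three general forms $H_{\beta,0}$,
$H_{\beta,1}$, and~$H_{\beta,2}$ vanishing on~$\beta$. The last two have colors
$1$ and~$2$, and $x_i$ has color~$i$. Let $W$ be the configuration so far.
\item Take a general form~$H_0$, and at least five general \emph{core} forms of
each color.
\item For each $w\in W$ and each color, take a \emph{twin} of~$w$ in that
color. This is a general form $w+sw_0+\dots+s^{r+1}w_r$, where the~$w_i$ are a
fixed basis in~$W$ and $s$ is small with $\val s\geq\nu$.
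\end{enumerate}
Only the last step depends on~$\nu$. We take enough core forms that each color
has the same number $n\geq\lvert\cB\rvert+r$ of forms. We write the colored
forms as~$H_e$, and call an index~$e$ \emph{free} if $H_e$ is a core form or a
twin. A set of indices is \emph{colorful} if it contains every color, and a
\emph{cell} is a set with exactly one index of each color. We identify
$\beta\in\cB$ with the cell $\{H_{\beta,1},H_{\beta,2},x_3,\dots,x_{r-1}\}$.

\begin{lem}\label{lem:colorful}
A colorful set of at most $r+1$ forms is independent, unless it is
$\beta\cup\beta'$ for two lines of~$\cB$ which meet.
\end{lem}

\begin{proof}
Condition~\eqref{eq:rado} can only fail for a subset~$J$ which has no free
index and involves $b\geq 1$ lines of~$\cB$. Then
$\lvert J\rvert\leq r-3+\min(2b,4)$. The corresponding sum of flats has
dimension $r-1$ if $b=1$, dimension~$r$ for two lines which meet, and dimension
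$r+1$ otherwise.
\end{proof}

Let $F_i$ be the product of the forms of color~$i$. By
Lemma~\ref{lem:colorful}, the~$F_i$ define a reduced complete intersection with
one line for each cell. Let $B$ be the union of the lines in~$\cB$, and let $Z$
be the union of the remaining $d$~lines. Then $Z$ is a nodal curve. It has an
\emph{ordinary} node, not on~$B$, for any two of its cells which differ in one
index. It also has a \emph{special} node at each point $\beta\cap\beta'$,
joining the other two cells contained in $\beta\cup\beta'$. Let $G$ be the dual
graph of~$Z$, which is simple and independent of~$\nu$.

We call a set~$U$ of vertices of~$G$ \emph{closed} if it contains every vertex
which has two neighbors in~$U$. We write $\sigma[e]$ for the cell obtained
from~$\sigma$ by substituting $e$ for the index of the same color.

\begin{lem}\label{lem:closed}
Let $U$ be closed.
\begin{enumerate}
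\item Suppose that $\sigma\in U$ and that, for each color~$i$ in a set~$J$,
some vertex of~$U$ differs from~$\sigma$ exactly in color~$i$. Then $U$
contains every vertex which agrees with~$\sigma$ outside~$J$.
\item If $U$ contains all vertices with a given index~$e$, and one other
vertex, then it contains every vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Any cell with a free index is a vertex. For~(1), we use induction on~$J$. Let
$Q$ be the set of cells agreeing with~$\sigma$ outside~$J$, suppose that its
vertices are in~$U$, and add a color~$i$. Let $e\notin\sigma$ be a free index
of color~$i$, so that $\sigma[e]\in U$. If vertices $\tau,\tau'\in Q$ differ in
one index and $\tau[e]\in U$, then $\tau'[e]\in U$, since it is adjacent to
$\tau[e]$ and~$\tau'$. The vertices of~$Q$ are connected by such moves, so
$\tau[e]\in U$ for all vertices $\tau\in Q$. The same then holds for
$\tau\in Q\cap\cB$, which differs in one index from at least two vertices
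of~$Q$. Using two choices of~$e$ completes the induction.

For~(2), let $\tau$ be the other vertex. If $\tau[e]\in\cB$, change an index of
another color in~$\tau$ to a free index. The resulting~$\tau'$ is adjacent to
$\tau$ and~$\tau'[e]$, so it is in~$U$. Thus, we may assume that $\tau[e]$ is a
vertex, and we apply~(1) to it.
\end{proof}

On each line~$\sigma$ of~$Z$, we mark the nodes and the point where $H_0$
vanishes. The cross-ratios of these points are ratios of products of minors, so
they are controlled. Therefore, the marked line has a stable model
over~$\Lambda$, whose metric tree is the same at all normalized points.
Subdivide this tree into unit edges, and attach a path, called the \emph{tail},
at the vertex carrying the point $H_0=0$. We give the tails distinct positive
lengths, and call the resulting tree~$T_\sigma$. Let $b_\nu$ be an upper bound
for the total number of vertices of the~$T_\sigma$ and for the absolute values
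of the valuations of the non-zero minors.

\begin{defn}
The graph~$\Gamma_\nu$ is formed from the trees~$T_\sigma$ by adding, for each
node of~$Z$, a \emph{long path} between the two vertices which carry that node.
The \emph{grid divisor}~$D_\nu$ is the sum of the ends of the $d$~tails.
\end{defn}

The lengths of the long paths will be at least $\nu b_\nu$. An automorphism
of~$\Gamma_\nu$ must then permute the trees, and it fixes each tree because of
the tails. Since $G$ is simple, it fixes each long path, and so it is the
identity.

We will use the following facts about
linkage~\cite{peskine-szpiro,kleppe,migliore}. Inside a flat family of complete
intersection curves, the residual scheme of a flat family of Cohen--Macaulay
curves is flat, and its formation commutes with base change. If curves $Z$
and~$B$ in~$\PP^r$ are linked by $r-1$ forms of degree~$n$, and
$\kappa=(r-1)n-r-1$, then
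\begin{equation}\label{eq:linkage}
p_a(Z)-p_a(B)=\tfrac{\kappa}{2}(\deg Z-\deg B),\qquad
h^1(\mathcal I_Z(j))=h^1(\mathcal I_B(\kappa-j)).
\end{equation}

\begin{prop}\label{prop:construction}
The long paths can be given lengths at least $\nu b_\nu$ so that the following
holds. Over any DVR where $Y$ has a normalized point, there is a regular,
totally degenerate family with dual graph~$\Gamma_\nu$, and an effective
divisor of rank at least~$r$ which specializes to~$D_\nu$.
\end{prop}

\begin{proof}
At a special node $q=\beta\cap\beta'$, there is one linear relation among the
forms of $\beta\cup\beta'$. By Cramer's rule, there are non-zero controlled
multiples $a$, $a'$, $b$, $b'$ of $H_{\beta,1}$, $H_{\beta',1}$, $H_{\beta,2}$,
$H_{\beta',2}$ such that $z_q=a+b$ is congruent to $a'+b'$ modulo the~$x_i$.
For small~$s$, set
\[
\Phi=H_0^{\,n-\lvert\cB\rvert}\Big(\prod_{\beta}H_{\beta,0}
+sH_0\sum_{q}z_q\prod_{\beta\not\ni q}H_{\beta,0}\Big),
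\]
where the sum is over the special nodes. This form vanishes on~$B$. Near
$\epsilon=0$, the equations $F_i=\epsilon\Phi$ define a flat family of complete
intersections over $\Lambda[1/t][\epsilon]$. Let $\mathcal Z$ be the family
residual to~$B$. It is a flat deformation of~$Z$, and it contains the
$d$~marked points where $H_0=0$. We restrict to a neighborhood of $\epsilon=0$
on which its fibers are stable pointed curves spanning~$\PP^r$.

We compute $\mathcal Z$ near each node~$q$, setting $H_0=1$. Suppose that $q$
is ordinary, between cells with different indices $e$ and~$e'$ of color~$i$.
The equations of the other colors define a smooth family of surfaces, on which
$\mathcal Z$ is given by $H_eH_{e'}=\epsilon\Phi/u$, where $u$ is the product
of the remaining factors of~$F_i$. Both $u(q)$ and~$\Phi(q)$ are non-zero and
controlled, the latter because $s$ is small.

Suppose that $q$ is special. The equations with $i\geq 3$ define a smooth germ
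with coordinates $a$, $a'$, $z=z_q$, and~$\epsilon$, which generate an
ideal~$\fn$. On this germ, $B$ has ideal $(z,aa')$, and each~$x_i$ lies in
$\epsilon\cdot(z,aa')$. Write $\Phi=\gamma z+\gamma'aa'$. All terms of~$\Phi$
except the one indexed by~$q$ have two factors vanishing at~$q$, so $\gamma(q)$
is non-zero and controlled. Write $F_1=uaa'$ and $F_2=u'bb'$, and put
$g=\gamma(q)/u(q)$ and $g'=\gamma(q)/u'(q)$. Since $bb'\equiv z(z-a-a')+aa'$
modulo $\epsilon\fn\cdot(z,aa')$, the first two equations are, up to units,
\[
aa'-(\epsilon g+\fn^2)z=0,\qquad aa'+(z-a-a'-\epsilon g'+\fn^2)z=0.
\]
The residual family is defined by the first of these and by their difference
divided by~$z$. Eliminating~$z$ gives
\[
(a-\epsilon g)(a'-\epsilon g)\equiv gg'\epsilon^2\pmod{\fn^3}.
\]
Thus, in both cases, the node has a local equation
\begin{equation}\label{eq:node}
xy=c_q\epsilon^{m_q}+O(\epsilon^{m_q+1}),\qquad m_q\in\{1,2\},
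\end{equation}
where $c_q$ is non-zero and controlled. To first order along the two branches,
$x$ and~$y$ are controlled multiples of functions $H_e/H_0$.

We now choose~$\epsilon$ uniformly. Gluing the stable models of the lines
extends $Z$ to a stable pointed curve over~$\Lambda$. Locally on
$\Spec\Lambda$, embed it by a basis of the third power of its log canonical
bundle, and extend this basis to~$\mathcal Z$ near $\epsilon=0$. Then
$\Spec\Lambda$ has a finite cover by affine open sets $\Spec\Lambda'$, over
each of which $\mathcal Z$ is given by a point of a projective Hilbert scheme
of pointed curves. We can take the homogeneous coordinates of this point in
$\Lambda'[1/t][\epsilon]$, with constant terms in~$\Lambda'$, and such that one
of them has constant term~$1$ and vanishes outside our neighborhood. After
substituting $\epsilon=t^c\epsilon'$ with $c$ large, all these coordinates lie
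in $\Lambda'[\epsilon']$.

Any normalized $R$-point factors through some~$\Lambda'$. It therefore gives a
stable pointed curve over $\widehat R[[\epsilon']]$, which is the glued model
at $\epsilon'=0$. The node~$q$ has an equation $xy=f_q(\epsilon')$ with
$f_q\in\widehat R[[\epsilon']]$. On a stable rational curve, an integral
coordinate at a marked point is given by a cross-ratio, and its derivative with
respect to $H_e/H_0$ is controlled. So, by~\eqref{eq:node}, $f_q$ has
order~$m_q$ and its leading coefficient has a valuation~$a_q$ which does not
depend on~$R$ or on the point.

Set $\epsilon'=t^N$, where $N$ exceeds $\nu b_\nu$ and all the~$a_q$. Since the
Hilbert coordinates are polynomials, we obtain a stable pointed curve over $R$
itself. The nodes coming from the trees keep their thicknesses, and $q$ has
thickness $a_q+m_qN$, which we take as the length of its long path. Resolve
the nodes, and blow up the closed points of the marked sections repeatedly to
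create the tails. This gives a regular family with dual graph~$\Gamma_\nu$. Its
generic fiber is a smooth curve of degree~$d$ spanning~$\PP^r$. The sum of the
marked points is a hyperplane section, and it specializes to~$D_\nu$.
\end{proof}

\section{Lifting grid divisors}\label{sec:lifting}

Fix a non-principal ultrafilter on the integers~$\nu$. ``Almost all'' refers to
this ultrafilter, and a star denotes an ultraproduct. Let $\Delta\subset\ZZ^*$
be the convex subgroup generated by~$(b_\nu)$, and call an element of~$\ZZ^*$
\emph{large} if it exceeds~$\Delta$. Thus, the trees have sizes in~$\Delta$,
while the long paths have large lengths. We drop $\nu$ from the notation.

Let $E$ be an effective divisor supported on the trees. Consider a sequence of
integer-valued functions~$\phi$ on the vertices of~$\Gamma$, bounded below by
an element of~$\Delta$, such that
\begin{equation}\label{eq:laplace}
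\sum_{w\sim v}\big(\phi(w)-\phi(v)\big)\leq D(v)-E(v)
\quad\text{for all vertices $v$.}
\end{equation}

\begin{lem}\label{lem:slopes}
For each vertex~$\sigma$ of~$G$, one of the following holds.
\begin{enumerate}
\item The function~$\phi$ is large on~$T_\sigma$ and at the middle of each long
path leaving it.
\item Its values on~$T_\sigma$ lie in~$\Delta$. Its initial slopes along the
long paths leaving~$T_\sigma$ are non-negative, with sum at most
$1-\deg E|_{T_\sigma}$. On a path with initial slope~$0$, it is non-increasing,
and it is constant except within a distance in~$\Delta$ of the far end.
\end{enumerate}
\end{lem}

\begin{proof}
Summing~\eqref{eq:laplace} over a sublevel set shows that all slopes are at
most~$d$. So, $\phi$ is large on all of~$T_\sigma$ or on none of it. Also,
$\phi$ is concave on the long paths, which gives~(1) in the first case. In the
second case, a negative slope persists to the end of its path. By the lower
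bound on~$\phi$, such a slope cannot start from a value in~$\Delta$ at a large
distance from that end. The bound on the sum of the slopes comes from
summing~\eqref{eq:laplace} over~$T_\sigma$.
\end{proof}

\begin{prop}\label{prop:rank}
For almost all~$\nu$, the divisor~$D_\nu$ has rank~$r$.
\end{prop}

\begin{proof}
The rank is at least~$r$ by Proposition~\ref{prop:construction} and the
specialization inequality~\cite[Lem.~2.8]{baker}. Choose a vertex~$\sigma$
of~$G$ and, for each color~$i$, a neighbor~$\sigma_i$ differing from it in that
color. Let $E$ have two chips on~$T_\sigma$ and one on each~$T_{\sigma_i}$, so
that it has degree $r+1$. If $D-E$ is equivalent to an effective divisor, then
\eqref{eq:laplace} has a solution with minimum~$0$. By Lemma~\ref{lem:slopes},
the set of trees on which $\phi$ is large is closed, and it contains $\sigma$
and hence each~$\sigma_i$. By Lemma~\ref{lem:closed}, $\phi$ is large on every
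tree. By concavity, it is large everywhere, which is absurd.
\end{proof}

We call a lifting \emph{split} if the Galois group of the residue field acts
trivially on~$\Gamma$, and each component in the interior of a long path has a
rational point which is not a node. Until the end of Lemma~\ref{lem:limit},
suppose that we have a split lifting $(\X,\widetilde D)$ over a DVR~$R_\nu$ for
almost all~$\nu$, with generic fiber~$C$. Let $K^*$ be the fraction field
of~$R^*$, and let $O\subset K^*$ be the valuation ring of elements whose
valuation is at least some element of~$\Delta$. Its residue field~$K'$ has
value group~$\Delta$, and we write $K^\circ$ for $(K^*)^\circ=K'^\circ$.

Let $\overline D$ be the closure of~$\widetilde D$. The module
$V=H^0(\X,\cO(\overline D))^*\otimes_{R^*}O$ is free of rank $r+1$, and we put
$V'=V\otimes_OK'$. For a rational function $f\in V$, let $\phi_f(v)$ be its
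order of vanishing along the component~$v$. This satisfies~\eqref{eq:laplace}
with $E=0$, with equality at~$v$ exactly when the closure of
$\widetilde D+\operatorname{div}f$ misses that component.

For each edge~$q$ of~$G$, choose a point of~$C$ over the completed fraction
field which reduces to the middle component of the long path of~$q$. A valued
field is dense in its completion, so evaluation at this point gives a linear
functional~$P_q'$ on~$V'$ with values in~$K'$. By Lemma~\ref{lem:slopes}, an
element of~$V'$ vanishes either at~$P_q'$ for all edges~$q$ at~$\sigma$, in
case~(1), or for at most one of them, in case~(2). In the first case, we say
that it \emph{vanishes on}~$\sigma$. The set of such~$\sigma$ is closed. For a
non-zero element of~$V'$, this set is not everything, because if $\phi_f$ is
large everywhere, then $f$ reduces to zero.

We now apply Lemma~\ref{lem:closed}. Vanishing at two edges at~$\sigma$, and at
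one further edge at each of $r-1$ neighbors, forces an element of~$V'$ to be
zero. So, these $r+1$ functionals are independent. It follows that the~$P_q'$,
for the edges~$q$ at~$\sigma$, are distinct points of a line
$\sigma'\subset\PP^r_{K'}$. Similarly, $r$~conditions force vanishing on all
vertices with a given index~$e$. Hence, there is a non-zero $H_e'\in V'$ which
vanishes on~$\sigma'$ when $e\in\sigma$. By Lemma~\ref{lem:closed}(2), it
vanishes on no other~$\sigma'$.

Let $P_q$ denote the node~$q$ of~$Z$, normalized by $H_0(P_q)=1$.

\begin{lem}\label{lem:trees}
Let $q$ be an edge at~$\sigma$. Suppose that $f\in V'$ vanishes at~$P_q'$ and
$H_e$ vanishes at~$P_q$, but that neither vanishes on~$\sigma$. Then
$\val f(P_p')-\val H_e(P_p)$ is the same for all edges $p\neq q$ at~$\sigma$.
In particular, the cross-ratios of the~$P_q'$ on~$\sigma'$ have the same
valuations as those of the~$P_q$ on~$\sigma$.
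\end{lem}

\begin{proof}
Lift $f$ to~$V$. By Lemma~\ref{lem:slopes}, $\phi_f$ has initial slope~$1$
along~$q$ and $0$ along the other long paths, so \eqref{eq:laplace} is an
equality throughout~$T_\sigma$. Thus, $\phi_f$ has slope~$1$ along the path
from the end of the tail to~$q$, and slope~$0$ elsewhere on~$T_\sigma$. For
$p\neq q$, it is constant along the long path of~$p$ until past the middle.
Therefore, up to a constant, $\val f(P_p')$ is the distance from the end of the
tail to the point where the paths to $p$ and~$q$ separate. By the definition
of~$T_\sigma$, the same rule gives $\val H_e(P_p)$.
\end{proof}

\begin{lem}\label{lem:realization}
For suitable coordinates on~$V'$ and scalings of the~$H_e'$, there is a
realization of~$W$ over~$K^\circ$ such that, whenever $H_e\in W$, the
form~$H_e'$ reduces to a non-zero multiple of the corresponding vector of the
realization.
\end{lem}

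\begin{proof}
We identify an ordinary edge with the union of its two cells, which is a
colorful set of $r$~indices. If $\sigma$ is a cell of free indices and
$e\notin\sigma$, then $\sigma\cup\{e\}$ is an edge. For fixed~$e$, these cells
form a connected subgraph. By Lemma~\ref{lem:trees}, we can therefore
scale~$H_e'$ so that
\begin{equation}\label{eq:values}
\val H_e'(P_q')=\val H_e(P_q)
\end{equation}
for all edges~$q$ consisting of free indices.

Choose distinct core indices $e_0,\dots,e_r$ and $e_1',\dots,e_r'$ such that
$\{e_1,\dots,e_r\}$ is colorful and $e_i'$ has the color of~$e_i$. For
$0\leq j\leq r$, let $q_j=\{e_1',\dots,e_j',e_{j+1},\dots,e_r\}$. The matrix
$H_{e_i}'(P_{q_j}')$ is triangular, and its diagonal entries have valuations
in~$\ZZ$. We use the~$P_{q_j}'$ as coordinates on~$V'$. By~\eqref{eq:values}
and the generality of the core, each~$H_e'$ has finite coordinates and non-zero
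reduction.

Suppose that each of $H_e$ and~$H_{e'}$ is either $w\in W$ or a twin of~$w$.
Let $p$ and~$q$ be edges of core indices at a common cell. Then
\[
\frac{H_e(P_p)\,H_{e'}(P_q)}{H_{e'}(P_p)\,H_e(P_q)}
\]
is a cross-ratio of nodes, and it differs from~$1$ by an infinitesimal. This
difference is also a cross-ratio, so Lemma~\ref{lem:trees} gives the same
conclusion with primes. Since the core cells are connected, the reductions of
$H_e'$ and~$H_{e'}'$ are proportional, by a factor of valuation~$0$. We assign
to~$w$ the reduction of~$H_e'$ for one of its twins~$e$.

Let $I$ be a colorful set of $r+1$ free indices, and write $I=q\cup\{e\}$ with
$q$ an edge. Up to sign, $\det(H_I')/H_e'(P_q')$ depends only on~$q$, and
likewise without primes. By~\eqref{eq:values}, the difference
$\val\det(H_I')-\val\det(H_I)$ depends only on~$q$. Any two edges of free
indices at a common cell lie in a common~$I$, so this difference is constant.
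Taking $I=\{e_0,\dots,e_r\}$ shows that it is in~$\ZZ$. Finally, any $r+1$
vectors of~$W$ have a colorful set of twins, whose determinant differs from
theirs by an infinitesimal. So, the assigned vectors realize~$W$.
\end{proof}

By Lemma~\ref{lem:realization}, the forms~$H_e'$ with $e\in\beta$ cut out a
line for each $\beta\in\cB$. These lines lie in a common~$\PP^3$ and reduce to
the lines of a realization. They meet whenever those of~$\cB$ do, namely at the
points~$P_q'$ for special~$q$. Hence, their union~$B'$ is nodal with the same
dual graph as~$B$.

For a vertex~$\sigma$ of~$G$, restriction to the neighboring lines shows that
the~$H_e'$ with $e\in\sigma$ are independent, so they cut out~$\sigma'$.
Distinct cells give distinct lines. Thus, the products~$F_i'$ of the forms of
each color define a reduced complete intersection $Z'\cup B'$, where $Z'$ is
the union of the~$\sigma'$. By~\eqref{eq:linkage}, or directly if $r=2$, we
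have $p_a(Z')=p_a(Z)=b_1(\Gamma)$.

The images of the curves~$C$ under $\lvert\widetilde D\rvert$ are geometrically
integral of degree at most~$d$, so they have finitely many Hilbert polynomials.
They therefore define a curve in~$\PP^r_{K^*}$. Let $\mathcal C$ be its closure
in~$\PP^r_O$, which is flat over~$O$.

\begin{lem}\label{lem:limit}
The special fiber of~$\mathcal C$ is~$Z'$, and almost all of the liftings are
totally degenerate.
\end{lem}

\begin{proof}
Fix an edge~$q$ at~$\sigma$, and let $f\in V$ reduce to an element which
vanishes at~$P_q'$ but not on~$\sigma$. For every ordinary integer~$j$, the
slope of~$\phi_f$ is~$1$ on the first $j$~edges of the long path of~$q$.
Indeed, otherwise $\phi_f$ would be constant from there until past the middle,
with a value in~$\Delta$, and $f$ would not vanish at~$P_q'$. Let $f_0$ be
chosen in the same way for another edge at~$\sigma$, so that $\phi_{f_0}$ has
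slope~$0$ along~$q$.

Choose a point of~$C$ over the completion which reduces to the $j$th component
of this path. The valuation of~$f/f_0$ at this point is $j$ plus a constant
in~$\Delta$, while functions vanishing on~$\sigma$ have large valuation there.
So, these points specialize to infinitely many points of~$\sigma'$. Therefore,
the special fiber of~$\mathcal C$ contains~$Z'$.

It follows that the image of~$C$ has degree~$d$, that $C$ is birational to it,
and that the special fiber of~$\mathcal C$ differs from~$Z'$ by some finite
length~$l$. If $g_v$ is the genus of the component~$v$ of~$\X$, then
\[
b_1(\Gamma)+\sum_vg_v=g(C)\leq p_a(Z')-l=b_1(\Gamma)-l.
\]
Thus, $l$ and all the~$g_v$ are zero.
\end{proof}

For schemes with no normalized points, we need a divisor which never lifts.
The following is a variation on an example of Ye Luo, described
in~\cite[Sec.~5]{abbr}.

\begin{lem}\label{lem:empty}
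For each $r\geq 1$, there is an effective divisor of rank~$r$ on a graph which
lifts over no DVR.
\end{lem}

\begin{proof}
Take a triangle $p_1p_2p_3$, and attach $r$~extra vertices to each~$p_i$, each
by three parallel edges. Let $D=r(p_1+p_2+p_3)$. Since $p_1+p_2+p_3$ is
equivalent to three times any vertex, $D$ has rank at least~$r$. Let $E$ be a
sum of distinct extra vertices, with $a_i$ of them at~$p_i$. If $\phi$
satisfies~\eqref{eq:laplace} on this graph, then
$\phi(w)\geq\phi(p_i)+E(w)$ for each extra vertex~$w$ at~$p_i$.
Summing~\eqref{eq:laplace} over the triangle gives $\deg E\leq r$, so the rank
is~$r$. If $\deg E=r$, then equality holds at each~$p_i$, and $\phi(p_i)=a_i$
up to a constant.

Given a lifting, pass to the strict henselization. For each~$E$ of degree~$r$,
there is a section vanishing at points which specialize to~$E$, and its zeros
avoid the components of the triangle. The ratio of two such sections, scaled
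and restricted to the component~$p_2$, has order at the node with~$p_3$ equal
to the difference of their values of $a_3-a_2$. There are $2r+1$ such values,
so there are $2r+1$ independent sections. This contradicts the rank being~$r$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:residue}, \ref{thm:integral},
and~\ref{thm:universality}]
For Theorem~\ref{thm:integral}, take $Y=X\times\Spec\ZZ[t]$. For
Theorem~\ref{thm:residue}, we may assume that $X$ is affine with equations
$f_j(y)=0$, and we define $Y$ by $f_j(y)=t^\ell w_j$, with new variables~$w_j$.
In all cases, we need a divisor which lifts exactly where $Y$ has a normalized
point. By Lemma~\ref{lem:empty}, we may assume that there is such a point over
some DVR.

By Propositions~\ref{prop:construction} and~\ref{prop:rank}, for almost
all~$\nu$, the divisor~$D_\nu$ has rank~$r$ and lifts wherever $Y$ has a
normalized point. If the theorem fails, then almost every~$D_\nu$ also lifts
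over a DVR~$R_\nu$ where $Y$ has no normalized point. These liftings become
split over the strict henselizations, so almost all are totally degenerate by
Lemma~\ref{lem:limit}. Since $\Gamma_\nu$ has no non-trivial automorphisms, all
components and nodes are defined over the residue field of~$R_\nu$. A component
in the interior of a long path is then a projective line with two nodes, and it
has a third rational point. Hence, the liftings are split over~$R_\nu$, and the
results of this section apply to them.

Suppose that $r=2$, so that we are proving Theorem~\ref{thm:residue}. By
Lemma~\ref{lem:realization} and Proposition~\ref{prop:mnev}(1), $Y$ has a
normalized point over the valuation ring of~$K^\circ$. The quotient of this
ring by the $\ell$th power of its maximal ideal is the ultraproduct of the
$R_\nu/\fm^\ell$. By \L o\'s's theorem, $X(R_\nu/\fm^\ell)\neq\emptyset$ for
almost all~$\nu$, a contradiction.

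Suppose that $r\geq 3$. The ideal of a union of $\lvert\cB\rvert$ lines is
$\lvert\cB\rvert$-regular~\cite{derksen-sidman}, and
$\kappa-n\geq\lvert\cB\rvert-1$. So, \eqref{eq:linkage} gives
$H^1(\mathcal I_{Z'}(n))=0$. By Lemma~\ref{lem:limit} and base change,
the~$F_i'$ lift to forms over~$O$ vanishing on~$\mathcal C$. The residual
scheme of~$\mathcal C$ in their complete intersection is a flat deformation
of~$B'$. A linear projection embeds it in~$\PP^3_O$, compatibly with the
coordinates of our realization. Propositions~\ref{prop:rigid}
and~\ref{prop:mnev}(2) now give a normalized point of~$Y$ over~$R^*$. By
\L o\'s's theorem, there is one over almost every~$R_\nu$, which is again a
contradiction.
\end{proof}

\section{Limits of universality}\label{sec:limits}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Given a totally degenerate lifting, we can add a rational combination of the
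components to~$\overline D$ so that it has the same positive degree on every
component. If its coefficients sum to zero, this combination is unique. So, it
is Galois invariant and depends only on $\Gamma$ and~$D$. A fixed multiple of
the resulting divisor is very ample without higher cohomology. Thus, every
totally degenerate lifting comes from an $R$-point of one quasi-projective
scheme over~$\ZZ$, the Hilbert scheme of nodal curves with an effective Cartier
divisor and with fixed Hilbert polynomials.

Such an $R$-point is a totally degenerate lifting exactly when three conditions
hold. First, its closed point lies in the constructible set where the
components are rational and the dual graph and multidegree are $\Gamma$
and~$D$. Second, it lies in the closed set where the divisor has rank at least
that of~$D$. Third, all nodes have thickness~$1$. The last condition says that
the zeroth Fitting ideal of the direct image of the structure sheaf of the
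relative singular scheme pulls back to~$\fm^c$, where $c$ is the number of
edges of~$\Gamma$.

On affine charts, and with $t$ a uniformizer, these conditions form a finite
union of systems requiring given functions to vanish, to be divisible by~$t$,
to be units, or to generate~$(t^c)$. Each system is equivalent to polynomial
equations over~$R$ in additional variables. We let $Y$ be the disjoint union of
the schemes that they define.
\end{proof}

For rank~$1$, we use the freedom to raise the genera of the components, as
in~\cite{abbr}. We give a direct argument, because the new family must be
regular with the same graph.

\begin{proof}[Proof of Proposition~\ref{prop:rank-one}]
We may assume that $R$ has algebraically closed residue field. Let $V$ be the
two-dimensional space of rational functions with poles bounded
by~$\widetilde D$, and define $\phi_f$ as in Section~\ref{sec:lifting}. Each
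vertex~$v$ gives a lattice $V_v=\{f:\phi_f(v)\geq 0\}$, and hence a vertex of
the Bruhat--Tits tree of~$V$. The ends of this tree correspond to lines in the
completion of~$V$, and we write $\infty$ for the end given by the constants.

For an edge $e=vw$, let $\delta_e$ be the distance from $V_v$ to~$V_w$. Let
$l_e(f)$ be the length shared by this path and the ray from~$V_v$ towards~$f$.
If $\phi_f(v)=0$, then $\phi_f(w)=l_e(f)-l_e(1)$. Set
\[
d_v=D(v)+\sum_{e\ni v}l_e(1).
\]
For a direction~$\xi$ at~$V_v$, let $\delta_v(\xi)$ be the sum of
the~$\delta_e$ over the edges at~$v$ whose paths start in that direction.

We claim that $\delta_v(\xi)\leq d_v$ and $d_v\geq 1$. The functions with
$\phi_f(v)=0$ in the direction~$\xi$ all restrict to the same rational
function~$g$ on the component~$C_v$, up to scalars. The order of~$g$ at a
point~$x$ is at least $-(\overline D\cdot C_v)_x$, plus $\phi_f(w)$ if $x$ is
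the node of an edge~$vw$. For each edge in the direction~$\xi$, we can
choose~$f$ with $l_e(f)=\delta_e$. Summing over~$x$ gives
$0\geq\delta_v(\xi)-d_v$. For general~$\xi$, the function~$g$ has a zero away
from the nodes, so the inequality is strict. This proves the claim.

Embed the subtree spanned by the~$V_v$ and~$\infty$ isometrically in the tree
of discs in~$\CC((t))$, preserving~$\infty$. We can send $V_v$ to a disc
$a_v+t^{m_v}\CC[[t]]$, with $a_v$ a Laurent polynomial depending only on the
disc. The directions at this disc are then points of~$\PP^1(\CC)$. By the claim
and the Riemann existence theorem, there is a compact connected Riemann surface
with a function~$g_v$ of degree~$d_v$ and with distinct points for the edges
at~$v$, as follows. If $\delta_e>0$, then at the point for~$e$, the
function~$g_v$ takes the value given by the direction of~$e$, with
multiplicity~$\delta_e$. If $\delta_e=0$, it takes a general value~$c_e$, the
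same at both ends, with multiplicity one. Put $f_v=a_v+t^{m_v}g_v$.

We plumb these surfaces together over a small disc with coordinate~$t$. If
$e=vw$ has $\delta=\delta_e>0$, choose a M\"obius transformation~$\mu$
over~$\CC(t)$ taking the vertices for $v$ and~$w$ to $\CC[[t]]$
and~$t^\delta\CC[[t]]$. On annuli around the two points for~$e$, we can write
$\mu(f_v)=x^\delta$ and $t^\delta/\mu(f_w)=y^\delta$, and we glue in the neck
$xy=t$. If $\delta_e=0$, we glue in the neck so that $g_v$ and~$g_w$ both
become $c_e+x+y$. The result is a family with smooth total space and dual
graph~$\Gamma$, on which the~$f_v$ form a meromorphic function. The family is
projective over a smaller disc, so it gives a regular family over~$\CC[[t]]$
with a non-constant rational function.

The horizontal polar divisor of this function meets the component~$v$ with
degree $d_v-\delta_v(\infty)$ away from the nodes. For an edge in the
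direction~$\infty$ with $l=l_e(1)<\delta$, it also has a part
$x^{\delta-l}=cy^{l}$ in the neck, with $c$ a unit, which contributes
$\delta-l$. The total is $d_v-\sum_el_e(1)=D(v)$. Thus, the polar divisor
specializes to~$D$. Its rank is at least~$1$, and so it equals~$1$ by the
specialization inequality.
\end{proof}

\end{document}
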